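# Polylogarithmic Range Searching for All Permutation Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a permutation of length $k$. A $\pi$-appearance in a planar point set consists of $k$ points whose heights, read from left to right, are ordered as in $\pi$. We study how to store $n$ points so that, given an axis-parallel rectangle, one can quickly find a $\pi$-appearance inside it or report that there is none. Ben-Eliezer and Even [BE26] achieved near-linear preprocessing time and polylogarithmic query time for $k=3$. We achieve these bounds for every fixed pattern. With amortized polylogarithmic bounds, we also support insertions, deletions, and reporting any requested number of appearances. Finally, we list all $N$ appearances of $\pi$ in a permutation in the optimal time $O(n+N)$, improving on the previous general bound of $\tilde O(n(N+1))$. All our algorithms are deterministic.

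## 1 Introduction

Let $\pi$ be a permutation of $[k]=\{1,\dots,k\}$, and let $P$ be a set of points in the plane, no two sharing a coordinate. A *$\pi$-appearance* in $P$ is a sequence $p_1,\dots,p_k$ of its points, ordered from left to right, in which $p_j$ is lower than $p_{j'}$ exactly when $\pi(j)<\pi(j')$. If there is no such sequence, $P$ is *$\pi$-free*. For example, the points $(i,f(i))$ of a permutation $f$ are $(2,3,1)$-free exactly when $f$ can be sorted with one stack.

Finding an appearance is NP-hard when $\pi$ is part of the input [BBL98]. For fixed $\pi$, Guillemot and Marx [GM14] gave a linear-time algorithm based on the theorem of Marcus and Tardos [MT04]. Counting appearances is harder: the exponential time hypothesis rules out time $g(k)\,n^{o(k/\log k)}$ for every function $g$ [BKM21].

This paper concerns the *range* version of the problem. The set $P$ is preprocessed, and a query asks for a $\pi$-appearance inside a given axis-parallel rectangle. For $k=1$ this is classical orthogonal range searching. The case $k=2$ was solved by Ben-Eliezer, Mitrović and Srivastava [BMS26], and the case $k=3$ by Ben-Eliezer and Even [BE26]. Both solutions have near-linear preprocessing time and polylogarithmic query time.

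Ben-Eliezer and Even ask whether detection queries always admit such bounds. They give evidence against this when each point of the pattern is confined to its own rectangle: already for $\pi=(1,3,2)$, that variant is equivalent to online set disjointness. They also explain that the direct range-tree approach to a single rectangle runs into this same barrier. Their way around it is specific to length three. To our knowledge, the single-rectangle problem has remained open for general patterns of length four or more.

A related task is *listing* appearances, which is nontrivial even without a rectangle. For $k\le5$, one can list $t$ appearances in time near-linear in $n+t$ [BMS26]. For general $k$, the best bound we know for listing all $N$ appearances is randomized time $\tilde O(n(N+1))$. It is obtained in [BE26] by combining [GM14] with an enumeration method of Meeks [Mee19].

### 1.1 Our results

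We settle the single-rectangle problem and the listing problem for all patterns. Throughout, $k\ge2$ and $\pi$ are fixed. The notation $O(\cdot)$ hides factors depending only on $k$, and $\tilde O(\cdot)$ also hides a factor $(\log n)^{O(k)}$. A *point set* is a subset of $[n]^2$ in which no two points share a coordinate.

**Theorem 1.1.** Every point set $P$ can be preprocessed in time $\tilde O(n)$ into a data structure of $O(n\log^2 n)$ words. Given a rectangle $R$, the structure finds a $\pi$-appearance in $P\cap R$, or reports that there is none, in worst-case time $O(\log n)$.

The next theorem allows $P$ to change, and allows a query to ask for many appearances. No assumption is made on the patterns that $P$ contains.

**Theorem 1.2.** There is a data structure of size $\tilde O(n)$ that maintains an initially empty point set $P$ under insertions and deletions, in amortized time $\tilde O(1)$ per update. Given a rectangle $R$ and an integer $t\ge1$, it lists $\min\{t,N_R\}$ distinct $\pi$-appearances in $P\cap R$, where $N_R$ is their total number. A query takes amortized time $\tilde O(1+\min\{t,N_R\})$.

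For a whole permutation, no logarithmic factors are needed.

**Theorem 1.3.** Given $t\ge 1$ and a permutation of $[n]$ with $N$ appearances of $\pi$, one can list $\min\{t,N\}$ of them in time $O(n+\min\{t,N\})$. The number $N$ can be computed in time
$$O\left(n+n^{\frac{k-1}{2k-1}}N^{\frac{k}{2k-1}}\right).$$

### 1.2 Discussion of our techniques

We start from the gridding method that Newman and Varma [NV24] developed for testing $\pi$-freeness. They cover the input by a coarse grid. If many boxes are nonempty, the Marcus–Tardos theorem yields a $\pi$-appearance. Otherwise, most rows and columns have few nonempty boxes. An appearance then breaks into components, connected through shared rows and columns, which can be sought independently.

The components lead to subproblems in which each point must lie in a prescribed box. Newman and Varma make these tractable by allowing any subproblem to return an unrestricted $\pi$-appearance instead. This relaxation also avoids the set disjointness barrier. We answer restricted queries only on sets that are sparse in every grid, and we show that a failure of sparsity gives an appearance *inside the query rectangle*.

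A tester may discard crowded rows and columns, but an exact algorithm may not. Beyond the gridding method, our proofs have three main steps.

1. The $\pi$-free rectangles through a common point together cover a sparse set. This reduces arbitrary rectangle queries to queries on sparse sets.
2. To handle updates, we cut crowded rows and columns. Cutting a column can crowd many rows, so cuts may cascade. The Marcus–Tardos theorem bounds the total length of these cascades.
3. For listing, we allow the grids to become dense. The number of appearances forced by a dense grid grows faster than the cost of processing it.

**Other ideas that we use.** Merging adjacent sparse rows or columns, and dynamic programming over connected sets of boxes, are due to Guillemot and Marx [GM14]. For static inputs of bounded twin-width, which include our sparse sets, first-order query structures were given by Gajarský et al. [GPPT22]. Our bound on cascades resembles Opler's bound on the number of rounds in pattern-avoiding merging [Opl24]. We also use supersaturation for permutation matrices [FG21], the logarithmic method [BS80], postponed insertions [EGIS96], and shortcuts in circuit enumeration [ABJM17].

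### 1.3 Open directions

**The logarithmic factors.** The exponent of $\log n$ in Theorem 1.2 grows with $k$, as does the one in the preprocessing time of Theorem 1.1. Can these exponents be made absolute constants?

**Worst-case bounds.** Our dynamic structure postpones work until a query needs it. We do not know whether Theorem 1.2 holds without amortization.

**Organization.** Section 2 sets up grids and the counting recurrence. Section 3 describes the reduction to sparse sets, and Section 4 gives three gridding procedures. Section 5 treats detection and Section 6 treats listing.

## 2 Preliminaries and discussion

We work on a word RAM with $\Theta(\log n)$-bit words, and assume that $n\ge2$ is a power of two. A *rectangle* is a product of two intervals of $[n]$. A *range search* returns the leftmost, rightmost, lowest or highest point in a rectangle, or reports that the rectangle is empty. Standard dynamic range trees support range searches and updates in polylogarithmic time.

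### 2.1 Grids and sparse sets

A *grid* $G$ consists of two partitions of $[n]$ into intervals, one for each axis. An interval $I$ of the first partition gives a *stripe* $I\times[n]$, and one of the second gives a *layer* $[n]\times I$. We call both kinds *bands*. A *box* is the intersection of a stripe and a layer. The *trivial* grid has one stripe and one layer.

Fix a point set. Let $r(G)$ be the number of bands and $e(G)$ the number of nonempty boxes. The *degree* of a band is the number of nonempty boxes in it, so the degrees sum to $2e(G)$. Cutting a band in two never lowers the degree of another band. Merging two adjacent parallel bands never raises the degree of another band.

**Lemma 2.1 (Marcus and Tardos [MT04]).** There is an integer $\kappa=\kappa(k)\ge k$ with the following property. Let $\nu$ be a permutation of length at most $k+1$. If a 0/1 matrix has at most $r$ rows, at most $r$ columns and more than $\kappa r$ ones, then some of its ones, in distinct rows and columns, form a $\nu$-appearance.

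**Definition 2.2 (Sparse set).** A point set is *$D$-sparse* if $e(G)\le D\,r(G)$ for every grid $G$.

**Observation 2.3.** A $\nu$-free set, for $\nu$ of length at most $k+1$, is $\kappa$-sparse. Subsets of a $D$-sparse set are $D$-sparse. The union of a $D$-sparse set and a $D'$-sparse set is $(D+D')$-sparse.

For the first statement, apply Lemma 2.1 to the matrix of nonempty boxes, and choose one point from each box of the resulting appearance. The other statements are immediate.

We also need the following known supersaturation bound (see [FG21]). We include the standard sampling proof.

**Lemma 2.4.** If a point set has $N$ appearances of $\pi$, then every grid with $r$ bands and $e$ nonempty boxes satisfies
$$e/r\le 2\kappa\max\{1,(N/r)^{1/(2k-1)}\}.$$

*Proof.* Assume $e>2\kappa r$, and keep each band independently with probability $q=2\kappa r/e$. In the surviving submatrix of the matrix of nonempty boxes, let $r'$ count rows and columns, $e'$ count ones, and $N'$ count $\pi$-appearances. Deleting a one from each appearance and applying Lemma 2.1 gives $N'\ge e'-\kappa r'$.

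The full matrix has at most $N$ appearances, and each survives with probability $q^{2k}$. Taking expectations,
$$q^{2k}N\ge q^2e-\kappa qr=\kappa qr.$$
Hence $1/q\le(N/r)^{1/(2k-1)}$. ∎

### 2.2 Configurations and their components

We call the elements of $[k]$ *legs*. A *placement* $\phi$ assigns a rectangle $\phi(j)$ to each leg $j$ of a nonempty set $J\subseteq[k]$. Let $\operatorname{App}(\phi)$ be the set of tuples of points $(p_j)_{j\in J}$ such that:

- $p_j\in\phi(j)$ for each $j\in J$;
- for $j<j'$ in $J$, the point $p_j$ is to the left of $p_{j'}$, and is below it exactly when $\pi(j)<\pi(j')$.

The *count* of $\phi$ is $|\operatorname{App}(\phi)|$.

A *configuration* of a grid is a placement whose rectangles are nonempty boxes. Join two legs if their boxes share a band. The *components* of the configuration are its restrictions to the connected components of this graph. The configuration is *connected* if it has one component.

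Legs in different components have boxes in different stripes and different layers, so the boxes determine the relative position of their points. The configuration is *consistent* if all these relative positions agree with $\pi$. This gives the product rule used in [NV24].

**Observation 2.5.** If a configuration $\phi$ is consistent, then $\operatorname{App}(\phi)$ is the Cartesian product of the sets $\operatorname{App}(\chi)$ over its components $\chi$. Otherwise, $\operatorname{App}(\phi)$ is empty.

Suppose all degrees are at most $\Delta\ge1$. The boxes of a connected configuration form a connected set of at most $k$ vertices in a graph of degree at most $2\Delta$. Hence *each band is used by $O(\Delta^k)$ connected configurations*. They can be generated in $O(\Delta^k)$ steps from the lists of nonempty boxes of the bands.

### 2.3 Hierarchies of grids

A *hierarchy* of height $h$ is a sequence of grids $G_0,\dots,G_h$ in which $G_h$ is trivial and, for $i\ge1$, every band of $G_i$ is a union of at most $16$ parallel bands of $G_{i-1}$. These are its *children*.

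A *node* at level $i$ is a connected configuration of $G_i$. A *term* of a node $\phi$ at level $i\ge1$ is a consistent configuration $\psi$ of $G_{i-1}$, on the same legs, with $\psi(j)\subseteq\phi(j)$ for all $j$. A node has $O(1)$ terms, and the components of its terms are nodes at level $i-1$. Classifying tuples by the boxes of $G_{i-1}$ that contain their points gives
$$\operatorname{App}(\phi)=\bigsqcup_{\psi\text{ a term of }\phi}\ \prod_{\chi\text{ a component of }\psi}\operatorname{App}(\chi).\tag{1}$$

Thus counts can be computed from the bottom level upwards. For a nonempty point set, the node at level $h$ on all $k$ legs counts the $\pi$-appearances.

The counts also let us *retrieve* the $s$-th member of $\operatorname{App}(\phi)$ in a fixed order. Choose the term by prefix sums, write the remaining index in mixed radix to obtain an index for each component, and recurse. This follows at most $k$ nodes per level, and ends with at most $k$ retrievals at level $0$.

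**Lemma 2.6.** Suppose every band of $G_0$ contains at most one point, all degrees in the hierarchy are at most $\Delta$, and the counts of all nodes are known. For any placement $\rho$, one can compute its count, and retrieve the member of $\operatorname{App}(\rho)$ with a given index, by visiting $O((h+1)\Delta^k)$ nodes.

*Proof.* For a node $\phi$ whose legs are among those of $\rho$, let $\phi\cap\rho$ assign $\phi(j)\cap\rho(j)$ to each leg $j$ of $\phi$. Equation (1) remains true after intersecting every placement with $\rho$.

Call a band *crossed* if, for some $j$, its interval is neither contained in nor disjoint from the corresponding side of $\rho(j)$. Each level has at most $4k$ crossed bands.

If $\phi$ uses no crossed band, then each $\phi(j)$ is contained in or disjoint from $\rho(j)$. The count of $\phi\cap\rho$ is then the stored count or zero, and we can tell which. At level $0$, all legs of a node lie in one box containing one point, so the count is again immediate.

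Evaluate all other nodes by (1), starting from the top and remembering the results. There are $O(\Delta^k)$ such nodes per level. Retrieval uses these restricted counts as described above. ∎

## 3 High-level description of the basic data structure

Lemma 2.6 is useful when the degrees are small, and Section 4 achieves this for sparse sets. Here we show why sparse sets suffice.

A *cell* is a product of two dyadic intervals of $[n]$, each of length at least two. Every point lies in $\log^2 n$ cells. The two midlines of a cell divide it into four *quadrants*. For a point $p$ in a cell $Z$, let $Q_Z(p)$ be the rectangle of all positions in the quadrant of $p$ that are at least as close as $p$ to both midlines.

The *cell of a rectangle* $R$ is the smallest cell $Z$ containing it. Each side of $R$ either meets both halves of the corresponding side of $Z$, or is a single position next to the midline. Consequently,
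$$p\in R\quad\Longrightarrow\quad Q_Z(p)\subseteq R.\tag{2}$$

**Claim 3.1.** Let $A\subseteq Z$ be a point set such that $(A\cap Q_Z(p))\setminus\{p\}$ is $\pi$-free for every $p\in A$. Then $A$ is $4\kappa$-sparse.

*Proof.* In the upper right quadrant, $A$ avoids the pattern $(\pi(1),\dots,\pi(k),k+1)$. Indeed, if $p$ were the last point of an appearance of this pattern, the other $k$ points would form a $\pi$-appearance in $Q_Z(p)$. In each other quadrant, $A$ avoids the pattern obtained by adding a point to $\pi$ at the corresponding corner. Now apply Observation 2.3. ∎

The static structure scans each quadrant outwards. It accepts a point $p$ unless the points already accepted contain an appearance in $Q_Z(p)$. The accepted set is sparse by Claim 3.1. If a query rectangle with cell $Z$ contains a rejected point, then by (2) it contains an appearance among the accepted points. So the accepted points suffice to answer the query.

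For example, if $\pi=(1,2)$, the accepted points of the upper right quadrant form at most two decreasing staircases.

This accepted set is unstable under updates. Inserting one appearance near the center can cause almost every point of a quadrant to be rejected, and deleting it reverses the change. Our dynamic structure therefore divides the points into $O(\log n)$ batches that only lose points. It enforces the condition of Claim 3.1 within each batch, and accepts points only when a query needs them. The accepted points of all batches form an $O(\log n)$-sparse set. We store this set in a single hierarchy, so appearances that use several batches are also found.

## 4 Gridding

### 4.1 Coarsening a grid

The first procedure builds a hierarchy above a given grid. Its parameter $T\in[1,\infty]$ lets it stop once it knows that there are more than $T$ appearances. Put $\gamma=k/(2k-1)<1$.

> **Algorithm 1: Coarsen$(G_0,T)$**
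>
> For $i=0,1,\dots$, with $r_i=r(G_i)$ and $e_i=e(G_i)$:
>
> 1. If $r_i<8$, let $G_{i+1}$ be trivial. Compute all nodes, terms and counts, and **return** the hierarchy.
> 2. If $e_i/r_i>2\kappa\max\{1,(T/r_i)^{1/(2k-1)}\}$, **give up**.
> 3. Group the stripes into consecutive pairs, leaving at most one unpaired, and do the same for the layers. Obtain $G_{i+1}$ by merging every pair whose degrees sum to at most $16e_i/r_i$.

**Lemma 4.1.** Consider a point set with $N$ appearances of $\pi$. Let $G_0$ be a grid with $r_0$ bands and degrees at most $8\kappa$, given with its nonempty boxes.

(a) Coarsen takes time $O(r_0+r_0^{1-\gamma}\min\{T,N\}^{\gamma})$, plus the time needed to obtain the counts of the $O(r_0)$ nodes at level $0$.

(b) It gives up only if $N>T$ and the point set is not $2\kappa$-sparse. Otherwise, it returns a hierarchy of height $O(\log r_0)$.

(c) If the point set is $4\kappa$-sparse and $T=\infty$, the hierarchy has degrees $O(1)$ and size $O(r_0)$.

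*Proof.* Step 3 forms at least $r_i/2-1\ge3r_i/8$ pairs. The degrees sum to $2e_i$, so at most $r_i/8$ pairs are left unmerged. Hence $r_{i+1}\le3r_i/4$. Together with Lemma 2.4, this proves (b).

The degrees in $G_i$ are at most
$$\Delta_i=\max\Big\{8\kappa,\ \max_{j<i}16e_j/r_j\Big\},$$
and level $i$ has $O(r_i\Delta_i^k)$ nodes. This proves (c).

For (a), put $M=\min\{T,N\}$. Whenever Step 3 is reached at level $j$, Step 2 and Lemma 2.4 give $e_j/r_j\le2\kappa\max\{1,(M/r_j)^{1/(2k-1)}\}$. Since the $r_j$ decrease,
$$r_i\Delta_i^k=O(r_i+r_i^{1-\gamma}M^\gamma).$$
Summing the two geometric series gives the bound in (a).

The running time is $O(\sum_i r_i\Delta_i^k)$. Indeed, a box is a pair of band indices, and a node is a string of at most $k$ box indices together with its set of legs. Radix sorting therefore suffices to merge boxes, remove duplicate nodes, and link the components of each term to their nodes. ∎

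### 4.2 Gridding under updates

**Lemma 4.2.** Let $D$ and $\ell$ be positive integers, both $O(\log n)$. Suppose an initially empty point set $S$ undergoes at most $2^\ell$ insertions and deletions, and is $D$-sparse at all times. Then $S$ can be maintained in amortized time $\tilde O(1)$ per update, so that counting and retrieval for any placement take worst-case time $\tilde O(1)$.

*Proof.* We maintain a hierarchy $G_0,\dots,G_{\ell+1}$ and the counts of its nodes. Initially all grids are trivial. For $0\le i\le\ell$, put
$$s_i=2^{\ell-i},\qquad \Delta_i=8Di+1.$$
After each update, every band of $G_0$ will contain at most one point, and the degrees in $G_i$ will be at most $\Delta_i$. A band is *new* if it was created during the current update, by a cut or by a reset.

> **Algorithm 2: The $\tau$-th update, at the point $p=(x,y)$**
>
> 1. Update $S$. For an insertion, cut $G_0$ immediately after $x$ and immediately after $y$, where these are not already ends of intervals.
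> 2. For $i=1,\dots,\ell$:
>    - (a) If $s_i$ divides $\tau$, reset $G_i$ to the trivial grid.
>    - (b) While a band of $G_i$ has more than $16$ children, cut it between two children so that both parts have at least $8$ children.
>    - (c) While a band of $G_i$ has degree greater than $\Delta_i$, cut it between two children so that both parts have degree at least $4D$.
> 3. From the bottom level upwards, recompute the count of every node that uses a new band or a band containing $p$.

**Correctness.** Every point ends its intervals in $G_0$, so each band of $G_0$ has at most one point. Any update that resets $G_{i-1}$ also resets $G_i$, and in all other updates $G_{i-1}$ is only refined. Thus the grids remain nested.

The cut in Step 2(c) exists. The points of one child meet at most $\Delta_{i-1}$ perpendicular bands of $G_{i-1}$, and hence at most that many of $G_i$. Take the shortest initial run of children whose union has degree at least $4D$. Its degree is less than $4D+\Delta_{i-1}$. The remainder therefore has degree greater than $\Delta_i-4D-\Delta_{i-1}=4D$.

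The next claim bounds the cascades.

**Claim 4.3.** At all times, $r(G_i)\le10s_i$ for $0\le i\le\ell$.

*Proof.* We use induction on $i$. At level $0$ we have $r(G_0)\le2+2\cdot2^\ell\le10s_0$.

Let $i\ge1$, and consider the moment just after a cut in $G_i$. Write $r=r(G_i)$. All but at most two bands were created in Step 2(b) or 2(c) since the last reset of $G_i$, or since the start if there has been no reset.

A band created in Step 2(b) still has at least $8$ children. The number of such bands is at most $r(G_{i-1})/8\le5s_i/2$.

Let $c$ be the number of current bands created in Step 2(c). Each had degree at least $4D$ when created, and only deletions of points can have lowered it. There have been at most $s_i$ deletions since the reset, and each lowers at most two degrees by one. Since $S$ is $D$-sparse,
$$4Dc-2s_i\le2e(G_i)\le2Dr.$$
Hence $c\le(r+s_i)/2$. Altogether,
$$r\le2+\frac{5s_i}{2}+\frac{r+s_i}{2},$$
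so $r\le4+6s_i\le10s_i$. ∎

Each cut adds a band, so all loops terminate. Also, $G_\ell$ has at most $10$ bands, so the trivial grid $G_{\ell+1}$ completes a hierarchy. A node not recomputed in Step 3 was already a node before the update, with the same points in its boxes. Its count is therefore still correct.

**Running time.** Consider the first $m$ updates. If $m\ge s_i$, Claim 4.3 bounds the number of cuts at level $i$ by $10s_i(m/s_i+1)\le20m$. If $m<s_i$, that level has not been reset, and it has at most $r(G_0)-2\le2m$ cuts. Thus $O(m\ell)$ bands are created in total.

Store the partitions in balanced search trees with rank and selection, the set $S$ in a range tree, and the counts in a dictionary. The nonempty boxes of a band can then be listed by range searches, in polylogarithmic time per box.

Step 2(b) need only examine bands that are new or contain a new cut of $G_{i-1}$. After that step, all degrees in $G_i$ are at most $16\Delta_{i-1}=O(\log^2n)$.

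Step 2(c) need only examine bands that are new, contain $p$, or share a nonempty box with a new band, since all other degrees are unchanged. We keep these bands in a work list. Each cut adds $O(\log^2 n)$ entries to the list.

Step 3 treats $O(\Delta_\ell^k)=\tilde O(1)$ nodes per relevant band, each by (1) or directly at level $0$. The total time is therefore $\tilde O(m)$. Queries are answered by Lemma 2.6. ∎

### 4.3 Gridding around prescribed points

The last procedure is needed only for listing inside a rectangle.

**Lemma 4.4.** Let a point set be the disjoint union of a $\pi$-free set $B$, accessible by range searches, and an explicitly given nonempty set $X$. In time $\tilde O(|X|)$ one can compute a grid, together with its nonempty boxes, such that:

- it has $O(|X|)$ bands, all of degree at most $8\kappa$;
- each point of $X$ is alone in its stripe and in its layer.

*Proof.* Begin by making each coordinate of each point of $X$ an interval of its own. This gives $r_0\le4|X|+2$ bands. From now on, measure degrees with respect to $B$. List the at most $\kappa r_0$ nonempty boxes by range searches.

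While some band has degree $d>8\kappa$, choose a point in each of its nonempty boxes. Cut the band so that at least $\lfloor d/2\rfloor$ of these points lie on each side.

At any time, every band is either an initial band or has degree at least $4\kappa$. Since $B$ is $\kappa$-sparse, the number $r$ of bands satisfies
$$r\le r_0+\frac{2\kappa r}{4\kappa}.$$
Hence $r\le2r_0$, and the process ends with the required grid.

A cut of a band of degree $d$ costs $\tilde O(d)$, including the updates to the lists of nonempty boxes. To sum these costs, give each final band a weight equal to its degree. Give each earlier band the total weight of the final bands into which it is cut. The final bands have total weight $O(|X|)$.

Both parts of a cut have weight at least $\lfloor d/2\rfloor$. Charge the cut to the lighter part, at $\tilde O(1)$ per unit of weight. Whenever a unit is charged, the weight of the band containing it at least halves. So each unit is charged $O(\log n)$ times. ∎

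## 5 Detecting a pattern in a rectangle

### 5.1 Proof of Theorem 1.1

For each cell $Z$ that meets $P$, we construct a set $A_Z$, initially empty. Process the points of each quadrant in increasing distance from the vertical midline. Add $p$ to $A_Z$ if the current set $A_Z\cap Q_Z(p)$ is $\pi$-free, and reject $p$ otherwise.

No point processed after $p$ lies in $Q_Z(p)$. Thus $A_Z$ is $4\kappa$-sparse at all times, by Claim 3.1. Lemma 4.2 performs all the tests and insertions in time $\tilde O(|P\cap Z|)$.

We then discard this dynamic structure. Starting from a grid with exactly one point of $A_Z$ in each band, we run Coarsen with $T=\infty$ and store the resulting hierarchy. To answer a query $R$, we find its cell $Z$ and apply Lemma 2.6 to $A_Z$, placing every leg in $R$. If $Z$ has no stored hierarchy, then $R$ is empty.

**Correctness.** If $R$ contains no rejected point, then $P\cap R=A_Z\cap R$. If it contains a rejected point $p$, then $A_Z\cap Q_Z(p)$ has a $\pi$-appearance, which lies in $R$ by (2). So $P\cap R$ has an appearance exactly when $A_Z\cap R$ does.

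**Complexity.** We have $\sum_Z|P\cap Z|\le n\log^2n$. This gives the preprocessing bound, and with Lemma 4.1(c) it gives the space bound. The cell of $R$ is found among the stored cells by binary search. Its hierarchy has height $O(\log n)$ and degrees $O(1)$, and its nodes are linked by pointers. A query therefore takes time $O(\log n)$. ∎

### 5.2 Detection under updates

We now prove Theorem 1.2 for $t=1$. After every $n$ updates, we rebuild the whole structure by inserting the current points into an empty one. Hence a cell receives at most $2n$ insertions between rebuilds. The data for a cell is created at its first insertion, and a query whose cell has no data returns "none".

Fix a cell $Z$. Each point of $P\cap Z$ is either *accepted* or *pending*, and belongs to one *batch*. The pending points are stored in a range tree. The set $S_Z$ of accepted points is stored in the structure of Lemma 4.2.

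An inserted point is pending and forms a batch of rank $0$. Whenever two batches have equal rank, we make all their points pending and merge them into one batch of the next rank. A deleted point is removed from its batch and from the structure storing it, and the batch keeps its rank. Between operations there are at most $\log n+2$ batches.

> **Algorithm 3: Detect$(R)$**
>
> Let $Z$ be the cell of $R$. Repeat:
>
> 1. If $S_Z\cap R$ has a $\pi$-appearance, **return** one.
> 2. If $R$ contains no pending point of $Z$, **return** "none".
> 3. Choose a quadrant of $Z$ that has pending points in $R$. Among these points, accept the one closest to the vertical midline.

**Claim 5.1.** The set $S_Z$ is always $4\kappa(\log n+2)$-sparse.

*Proof.* We show that for every accepted point $p$, the other points of its batch that lie in $Q_Z(p)$ form a $\pi$-free set.

When $p$ is accepted, every other point of $P\cap Q_Z(p)$ lies in $R$, by (2). It also lies in the same quadrant as $p$ and is closer to the vertical midline, so it is already accepted. All these points thus belong to $S_Z\cap R$, which Step 1 has just found to be $\pi$-free. For as long as $p$ remains accepted, its batch only loses points, so the property persists.

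By Claim 3.1, the accepted points of each batch form a $4\kappa$-sparse set. Observation 2.3 finishes the proof. ∎

**Correctness.** A returned appearance lies in $P\cap R$. If Detect returns "none", then $P\cap R=S_Z\cap R$, and this set is $\pi$-free.

**Complexity.** In each cell, an inserted point passes through $O(\log n)$ batches and is accepted at most once in each. Thus $S_Z$ undergoes $O(n\log n)$ updates between rebuilds. By Claim 5.1, Lemma 4.2 applies with $D,\ell=O(\log n)$.

Each iteration of Detect costs $\tilde O(1)$ amortized, and each iteration but the last accepts a point. Charge acceptances and merges to the insertions of the points involved. A point lies in $\log^2n$ cells, so updates and queries take amortized time $\tilde O(1)$, rebuilds included.

The space used is bounded by the time spent on updates and acceptances from the start of the last rebuild, which is $\tilde O(n)$.

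## 6 Listing appearances

When Coarsen gives up, there are more appearances than we need, and we can afford to discard points.

**Observation 6.1.** Suppose the disjoint union $B\cup X$ has $N$ appearances of $\pi$, and $X$ is partitioned into $k+1$ parts. Then for some part $Y$, the set $B\cup(X\setminus Y)$ has at least $N/(k+1)$ appearances.

Indeed, every appearance misses at least one part. We use this only for $|X|>k$, with parts whose sizes differ by at most one. Each part then has at least $|X|/(2k+2)$ points.

### 6.1 Proof of Theorem 1.3

For a set of $m$ points, given in both coordinate orders, we run Coarsen from a grid with exactly one point in each band. This grid has $2m$ bands. A node at level $0$ has count one if it has one leg, and count zero otherwise. With $T=\infty$, Lemma 4.1(a) gives the stated bound for computing $N$.

**Claim 6.2.** Given such a hierarchy, all appearances can be listed in time linear in the size of the hierarchy plus their number.

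*Proof.* Remove all nodes and terms of count zero. If a node has only one remaining term and that term is connected, the two represent the same set of tuples. Working upwards, store a shortcut from each node to the end of the chain of such steps.

We show, by induction on the number of legs, that $\operatorname{App}(\phi)$ can now be listed in time $O(|\operatorname{App}(\phi)|)$ for every remaining node $\phi$. Expand $\phi$ into its terms, and continue expanding connected terms, always taking shortcuts first. This gives a tree whose leaves are disconnected terms or nodes at level $0$.

The sets of tuples at the leaves are nonempty and partition $\operatorname{App}(\phi)$. Every inner vertex has at least two children or is the parent of a leaf. So the tree has $O(|\operatorname{App}(\phi)|)$ vertices.

A node at level $0$ gives a single point. For a disconnected term $\psi$, each component has fewer legs than $\psi$ and count at most $|\operatorname{App}(\psi)|$. List the components by induction and output their product, in time $O(|\operatorname{App}(\psi)|)$. The induction has depth at most $k$, so the constant depends only on $k$. ∎

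Set $T=(k+1)t$, and call a set *large* if it has more than $T$ appearances. By Lemma 4.1, Coarsen with parameter $T$ either shows that a set is large or computes its number of appearances.

If the input is not large, we list all its appearances by Claim 6.2 and output $\min\{t,N\}$ of them. This takes time $O(n+N)$, and $N\le(k+1)\min\{t,N\}$.

Otherwise, let $X$ be the input set. While $X$ is large, and hence has more than $k$ points, partition it into $k+1$ nearly equal parts. Run Coarsen on $X\setminus Y$ for each part $Y$, and replace $X$ by one of these sets that has at least $t$ appearances. Such a set exists by Observation 6.1 with $B=\emptyset$.

The process ends with a set that has between $t$ and $T$ appearances. We list them and output $t$.

A round on $m$ points costs $O(m+m^{1-\gamma}T^\gamma)$, since subsets inherit both coordinate orders. The values of $m$ decrease geometrically. The total time is
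$$O(n+n^{1-\gamma}T^\gamma+T)=O(n+t).\qquad∎$$

### 6.2 Proof of Theorem 1.2

We use the structure of Section 5.2. Consider a query $(R,t)$, and put $u=\min\{t,N_R\}$.

First, repeatedly call Detect$(R)$ and temporarily delete the $k$ points it returns. Stop when $t$ appearances have been found or Detect returns "none". Let $X$ be the set of deleted points. The appearances found are disjoint, so $|X|\le ku$. The points of $X$ are reinserted at the end of the query. All these operations take amortized time $\tilde O(1+u)$.

If $t$ appearances were found, or if $X$ is empty, we are done. Otherwise, the remaining points in $R$ form a $\pi$-free set $B$. Since the last call returned "none", we have $B=S_Z\cap R$ for the cell $Z$ of $R$. Intersecting rectangles with $R$, we can therefore perform range searches, counting and retrieval on $B$ in time $\tilde O(1)$.

Construct the grid $G_0$ of Lemma 4.4 for $B$ and $X$. For every $X'\subseteq X$, it is a valid starting grid for Coarsen on $B\cup X'$. Each point of $X$ is alone in both its bands, so a node at level $0$ is of one of two kinds:

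- All its legs lie in the box of a single point of $X'$. Counting and retrieval are immediate.
- Its boxes contain only points of $B$. Counting and retrieval take time $\tilde O(1)$, as noted above.

Set $T=(k+1)t$. By Lemma 4.1(a), one run of Coarsen$(G_0,T)$ on $B\cup X'$ takes time
$$\tilde O\big(|X|+|X|^{1-\gamma}\min\{T,N_R\}^\gamma\big)=\tilde O(u).$$

Start with $X'=X$. We maintain that $B\cup X'$ has at least $u$ appearances. Suppose Coarsen gives up on this set. By Lemma 4.1(b), the set has more than $T$ appearances and is not $2\kappa$-sparse. Since $B$ is $\kappa$-sparse and $\kappa\ge k$, this forces $|X'|>k$.

Partition $X'$ into $k+1$ nearly equal parts, and run Coarsen with each part removed in turn. By Observation 6.1, some run either gives up or returns a count of at least $t$. In both cases its set has at least $t$ appearances, and we remove the corresponding part from $X'$.

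Each round removes a constant fraction of $X'$. After $O(\log n)$ rounds, we therefore hold a hierarchy for a subset of the original $P\cap R$ that has at least $u$ appearances. Retrieve the first $u$ of them as in Section 2.3, in time $\tilde O(1)$ each. The whole query takes amortized time $\tilde O(1+u)$, and its working space is released when it ends. ∎
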